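# Adaptive covering codes of optimal order, and when they are asymptotically perfect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimum size of a binary adaptive covering code up to an absolute constant factor, for every length and radius. For radius $\lfloor fn\rfloor$, the density bound $O(\sqrt{\log\log n}/(1-2f))$ of Cooper and Ellis becomes a constant independent of $f$. We also show that the density tends to $1$ for all $f\le 2^{-11}$, and that the largest $f<1/2$ for which it tends to $1$ is $(3-\sqrt5)/4$.

## 1. Introduction

The *pathological liar game* is played with $M$ chips for $n$ rounds. In each round Paul divides the chips into two classes, possibly empty. Carole *charges* one lie to every chip of one class and *spares* the other class. Paul wins if some chip ends with at most $e$ lies.

Let $K(n,e)$ be the least $M$ for which Paul can win. Equivalently, it is the least size of a binary adaptive covering code of length $n$ and radius $e$ [EPY]. The sphere bound is
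$$K(n,e)\ge S(n,e):=2^n\Big/\binom n{\le e},$$
and the ratio $K/S$ is called the *density*. Since $K\le2$ for $e\ge n/2$, we assume $e<n/2$.

**Previous results.** For fixed $e$, Ellis, Ponomarenko and Yan [EPY] proved $K=S+O_e(1)$. For $e=\lfloor fn\rfloor$ with $0<f<1/2$ fixed, non-adaptive codes give density $O(n)$ (Delsarte and Piret [DP]). To my knowledge, the best bound in this regime is that of Cooper and Ellis [CE]:
$$K/S=O\!\left(\frac{\sqrt{\log\log n}}{1-2f}\right).$$
They suggested a constant multiple of the sphere bound as the best one could hope for.

For the dual packing problem, Berlekamp [B] and Zigangirov [Z] showed that the sphere bound gives the correct exponential rate for $f\le(3-\sqrt5)/4$. That statement allows errors of a factor $2^{o(n)}$.

**New results.**

**Theorem 1.** There is an absolute constant $C$ such that for all $0\le e<n/2$, with $\Delta=n-2e$,
$$\max\{S(n,e),\ 1+\log_2\Delta\}\ \le\ K(n,e)\ \le\ C\,S(n,e)+\log_2\Delta .$$

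Thus $K=\Theta(S+\log\Delta)$ uniformly in $n$ and $e$. In particular, for every $f<1/2$ the density at $e=\lfloor fn\rfloor$ is at most $C+o(1)$.

For $t\ge3$, let $f_t$ be the unique root in $(0,1/2)$ of $2^tf(1-f)^{t-1}=1$. These numbers decrease, with $f_3=(3-\sqrt5)/4\approx0.191$, $f_4\approx0.080$ and $f_5\approx0.036$.

**Theorem 2.** The estimate
$$K(n,e)=\left(1+O\!\left(\frac{\log^2n}{n}\right)\right)S(n,e)$$
holds for $e=\lfloor f_tn\rfloor$, for each fixed $t\ge3$. It also holds uniformly for all $0\le e\le2^{-11}n$.

**Theorem 3.** If $(3-\sqrt5)/4<f<1/2$ and $e=\lfloor fn\rfloor$, then $\liminf_{n\to\infty}K/S>1$.

We do not decide whether the density tends to $1$ for the remaining $f\in(2^{-11},f_3)$. Our strategies differ from the liar machine of [CE], and the proofs do not use its discrepancy bounds.

## 2. Preliminaries

The *height* $q$ is the number of rounds left. The *level* of a chip is $e$ minus its number of lies, and may be negative. A chip *survives* if its final level is nonnegative.

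The *profile* of a state is $X=(X_r)_{r\ge0}$, where $X_r$ counts the chips of level at least $r$. If Paul puts $a_r$ chips of level $r$ in the first class, where $0\le a_r\le X_r-X_{r+1}$, the two possible next profiles are
$$Y_r=X_{r+1}+a_r,\qquad Z_r=X_r-a_r. \tag{1}$$
A profile that is coordinatewise at least a winning profile is winning: match chips in order of level and copy the strategy.

Berlekamp's *volume* [B] is $V_q(X)=\sum_r\binom qrX_r$. Under any strategy, a chip of level $r$ survives exactly $\binom q{\le r}$ of the $2^q$ answer sequences. So $V_q(X)$ is the total number of survivors over all answer sequences. In particular, winning profiles have $V_q(X)\ge2^q$, and
$$V_q(X)=V_{q-1}(Y)+V_{q-1}(Z). \tag{2}$$

Write $\mathrm{Bin}(m)$ for a sum of $m$ independent fair bits, and $(a)_r$ for the falling factorial. Let $W$ be the weight of a uniformly random binary word of length $n$ and weight at most $e$. The identity $\binom{n-q}{w-r}=\binom nw(w)_r(n-w)_{q-r}/(n)_q$ gives, for $0\le r\le q\le n$,
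$$S\cdot\Pr[\mathrm{Bin}(n-q)\le e-r]=2^q\,\mathbb E\,\frac{(W)_r(n-W)_{q-r}}{(n)_q}. \tag{3}$$
Comparing consecutive binomial coefficients gives
$$\Pr[W\le e-T]\le\left(\frac e{n-e}\right)^T. \tag{4}$$
Hence, for $e=\lfloor fn\rfloor$ and fixed $q,r$, the quantity (3) tends to
$$\mu_f(q,r):=2^qf^r(1-f)^{q-r}.$$

## 3. Proof of Theorem 1

Call $x=2r-q$ the *position* of a chip of level $r$ at height $q$. All chips start at $-\Delta$. A spared chip moves by $+1$ and a charged chip by $-1$. Paul needs a chip with $x\ge0$ at the end.

### 3.1 The lower bound

We use the standard alternating strategy for balancing games; see Bárány and Lim [BL] for the game without a time limit. There are $2^{M-1}$ unordered partitions of the chips. Carole alternates her answers on successive occurrences of each partition. Every chip then receives at least $(n-2^{M-1})/2$ lies, so Paul needs $2^{M-1}\ge\Delta$.

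### 3.2 A potential for one chip

Assume for now that $n\le4\Delta^2$. Put $L=\lceil n/(16\Delta)\rceil\le\Delta$ and $p_q(k)=2^{-q}\binom qk$, and define
$$u_q(r)=\frac1L\sum_{a,b=0}^{L-1}p_q(r-a-b),\qquad d_q(r)=u_{q-1}(r)-u_q(r).$$
Since $u_q(r)=\frac12\bigl(u_{q-1}(r)+u_{q-1}(r-1)\bigr)$, the value $u$ of a chip changes by $+d_q(r)$ if the chip is spared and by $-d_q(r)$ if it is charged.

The function $u_0$ vanishes for $r<0$, takes values in $[0,1]$, and is $(1/L)$-Lipschitz. By averaging, $0\le u_q\le1$ and $|d_q|\le1/L$.

**Lemma 4.** We have $u_n(e)\ge1/(32S)$. There is an absolute constant $C_0\ge1$ such that for $q\ge1$, with $\rho=L+\sqrt q+|2r-q|$,
$$u_q(r)\le C_0L/\rho,\qquad |d_q(r)|\le C_0L/\rho^2.$$

*Proof.* By (4), $1/S\le(n/\Delta)p_n(e)\le16Lp_n(e)$. Also $u_n(e)\ge Lp_n(e-2L+2)$. So for the first claim it suffices to show $p_n(e-2L+2)\ge p_n(e)/2$.

This is trivial if $L=1$. Otherwise $\Delta<n/16$ and $2L-2\le n/(8\Delta)\le\Delta/2$. For $e-2L+3\le k\le e$,
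$$\frac{p_n(k-1)}{p_n(k)}=1-\frac{n-2k+1}{n-k+1}\ge1-\frac{4\Delta}n.$$
By Bernoulli's inequality, the product of these $2L-2$ ratios is at least $1/2$.

For the second claim, put $y=2k-q$. We use the standard bound $p_q(k)=O\bigl(q^{-1/2}\exp(-cy^2/q)\bigr)$, with $c>0$ absolute, and the identity $p_{q-1}(k)-p_q(k)=-(y/q)p_q(k)$. They give
$$p_q(k)=O\bigl((\sqrt q+|y|)^{-1}\bigr),\qquad |p_{q-1}(k)-p_q(k)|=O\bigl((\sqrt q+|y|)^{-2}\bigr).$$
If $\rho>10L$, each $k=r-a-b$ has $\sqrt q+|y|\ge\rho-5L\ge\rho/2$, and we sum over $a,b$. If $\rho\le10L$, we use $u_q\le1$ and $|d_q|\le1/L$. ∎

### 3.3 The strategy

Paul keeps a small reserve of chips with geometrically increasing weights. He uses it to cancel the imbalance among the other chips almost exactly.

Put $w_j=2^j/n$. At any time there are $J$ *reserve* chips, with weights $w_0,\dots,w_{J-1}$ and positions $x_0,\dots,x_{J-1}$. The other chips are *active*. Define
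$$\Phi=\sum_{\text{active chips}}u_q(r)+\sum_{j<J}w_jx_j .$$
If no chip survives, then $\Phi\le0$ at the end.

For an active chip put $\gamma=C_0L/\rho^2$. Paul ensures that every active chip has $\gamma\le w_J$ whenever he asks a question.

*The start.* He takes $J=J_0:=\lceil\log_2(C_0L)\rceil$. This suffices because initially $\rho^2\ge n$. Since $w_{J_0}\Delta\le2C_0L\Delta/n\le4C_0$, initially
$$\Phi\ge\frac{M-J_0}{32S}-4C_0.$$

*Transfers.* Before each later round, while some active chip has $\gamma>w_J$, he moves that chip to the reserve with weight $w_J$ and increases $J$ by one.

In one round $\rho$ drops by at most $2$, and $\rho\ge2$ when $q\ge1$. So $\gamma$ grows by a factor of at most $4$, and the transferred chip has $w_J<\gamma\le4w_J$. The transfer lowers $\Phi$ by at most
$$u_q(r)+w_J|x|\le\sqrt{C_0L\gamma}+w_J\rho\le3\sqrt{C_0Lw_J}.$$
Each weight is used once, and each weight used in a transfer satisfies $w_J<\gamma\le C_0/L$. All transfers together therefore cost at most $3C_0/(1-2^{-1/2})\le11C_0$.

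*Questions.* Paul assigns a sign to every chip, and the signs define his two classes. Every active chip has $|d_q(r)|\le w_J$, so he can sign the active chips greedily to get $\left|\sum\pm d_q(r)\right|\le w_J$.

He then adds $\pm w_{J-1},\dots,\pm w_0$ in this order, each with sign opposite to the running sum. Each step halves the bound on the absolute value, so the final sum has absolute value at most $w_0=1/n$. Carole's answer changes $\Phi$ by plus or minus this sum. All $n$ rounds together cost at most $1$.

At the end, $\Phi\ge(M-J_0)/(32S)-15C_0-1$. Paul wins if this is positive. As $J_0\le\log_2\Delta+O(1)$ and $S\ge1$, Theorem 1 follows when $n\le4\Delta^2$.

### 3.4 The case $n>4\Delta^2$

Paul forms two classes of at least two chips each and repeats this question until the height is $4\Delta^2$. The positions of the two classes always sum to $-2\Delta$.

If one class reaches position $0$, he separates two of its chips in every remaining round. Their positions keep sum $0$, so one of them survives. Otherwise all positions exceed $-2\Delta$ at height $4\Delta^2$. Thus
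$$K(n,e)\le\max\{4,\ K(4\Delta^2,2\Delta^2-\Delta)\}.$$
By the central limit theorem, $S(4\Delta^2,2\Delta^2-\Delta)$ is bounded over $\Delta\ge1$. The case already proved gives $K(n,e)\le\log_2\Delta+O(1)$. ∎

## 4. Winning profiles close to $\mu_f$

Theorem 2 requires an endgame that wastes almost no volume. Consider two cases:

* **(I)** $t\ge3$ and $f=f_t$;
* **(II)** $t=10$ and $0\le f\le2^{-11}$.

Put $\theta=2^tf(1-f)^{t-1}$. Then $\theta=1$ in case (I) and $\theta\le1/2$ in case (II). We use the convention $0^0=1$.

**Proposition 5.** In both cases, for every $h\ge1$ there is a profile $X$ that is winning at height $th$, vanishes for $r>h$, and satisfies $X_r\le\mu_f(th,r)+t+2$ for $0\le r\le h$.

We construct integer upper bounds that Paul can maintain on all positive levels. They leave enough chips of level $0$ to balance the volume exactly, like the "pennies" in [S]. In case (I) the bounds are a form of Berlekamp's tables of winning states [B]. In case (II) we deform those tables to real values and add a correction that absorbs rounding.

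### 4.1 A sufficient condition

A *node* is a pair of integers $v=(q,h)$ with $q\ge0$ and $h\ge\lfloor q/t\rfloor$. It is a *boundary node* if $q>th$. For $q\ge1$ its *children* are
$$v'=(q-1,h),\qquad v''=\begin{cases}(q-1,h-1)&\text{if }q\le th,\\ v'&\text{if }q>th.\end{cases}$$
Both children are nodes.

**Lemma 6.** Let $F(v,r)$, for $r\ge1$, be nonnegative integers. Suppose that for every node $v=(q,h)$ with $q\ge1$, each child $v^*$ of $v$, and all $r\ge1$:

* (a) $F(v',r)+F(v'',r)\ge F(v,r)+F(v,r+1)$;
* (b) $F(v^*,r)\ge F(v,r+1)$;
* (c) $F(v,1)+\sum_{s\ge1}\binom{q-1}sF(v^*,s)\le2^{q-1}$.

Then, for any node $v=(q,h)$, every profile with $V_q(X)\ge2^q$ and $X_r\le F(v,r)$ for all $r\ge1$ is winning at height $q$.

*Proof.* Use induction on $q$. For $q=0$ we have $X_0\ge1$. For $q\ge1$ and each $r\ge1$, conditions (a) and (b) give an integer $a_r$ with
$$\max\{0,X_r-F(v'',r)\}\le a_r\le\min\{X_r-X_{r+1},\,F(v',r)-X_{r+1}\}.$$
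In (1) we then have $Y_r\le F(v',r)$ and $Z_r\le F(v'',r)$.

By (c), the choice $a_0=0$ gives $V_{q-1}(Y)\le2^{q-1}$. Likewise $a_0=X_0-X_1$ gives $V_{q-1}(Z)\le2^{q-1}$, and hence $V_{q-1}(Y)\ge2^{q-1}$ by (2). Raising $a_0$ by one raises $V_{q-1}(Y)$ by one. So some $a_0$ gives $V_{q-1}(Y)=2^{q-1}$ and $V_{q-1}(Z)\ge2^{q-1}$. Both profiles are winning by induction. ∎

### 4.2 A real-valued table

Define formal power series
$$P=\frac{z-\theta z^t}{1-z}=z+\dots+z^{t-1}+(1-\theta)\sum_{s\ge t}z^s,\qquad A=\frac{zP'}{1-P}.$$
For $l\ge1$ and $i\ge0$, put
$$c(m,l)=[z^m]\,zP'P^{l-1}=\frac ml[z^m]P^l,\qquad g(m,i)=[z^m]AP^i=\sum_{l>i}c(m,l).$$
We have $c(m,l)=0$ for $m<l$. For $m\ge l$ there are $\binom{m-1}{l-1}$ compositions of $m$ into $l$ parts, and each has at most $(m-l)/(t-1)$ parts of size at least $t$. Therefore
$$(1-\theta)^{\lfloor(m-l)/(t-1)\rfloor}\binom ml\le c(m,l)\le\binom ml. \tag{5}$$

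For $q\ge0$ and $0\le r\le h$, set
$$m=q-tr,\qquad i=h-r,\qquad R(q,h,r)=\theta^rg(m,i).$$
When $q\ge1$ and $r<h$, we abbreviate
$$R=R(q,h,r),\quad R_+=R(q,h,r+1),\quad R_1=R(q-1,h,r),\quad R_2=R(q-1,h-1,r).$$
The same subscripts will be used for other tables. We have
$$R+R_+=R_1+R_2,\qquad R_+\le\theta R_1,\qquad R_2-R_1=\theta^rc(m-1,i)\ge0. \tag{6}$$
The first relation follows from $P+\theta z^t=z(P+1)$. The second holds because $A$ and $P$ have nonnegative coefficients and $[z^{t-1}]P=1$. The third follows from the definition of $g$.

At every node,
$$\sum_{r=0}^h\binom qr\bigl(1+R(q,h,r)\bigr)=2^q. \tag{7}$$
To see this, write $R(q,h,r)=[z^q]AP^h(\theta z^t/P)^r$. For $r>h$ this Laurent series has order at least $t(h+1)>q$, so we may sum over all $r$:
$$\sum_{r=0}^h\binom qrR(q,h,r)=[z^{-1}]\,P'\sum_{l\ge h}P^l(1+P^{-1})^q=\sum_{s>h}\binom qs.$$
Here $[z^{-1}]P'P^a$ equals $1$ for $a=-1$ and $0$ for every other integer $a$. This proves (7).

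Finally, for $q\ge tr$,
$$R(q,h,r)\le\mu_f(q,r)+t. \tag{8}$$
Indeed, $1-P=(1-2z+\theta z^t)/(1-z)$. So for $m\ge1$ we have $g(m,0)=\sum_\zeta\zeta^m-1$, summed over the roots of $\zeta^t-2\zeta^{t-1}+\theta$. One root is $\lambda=2(1-f)>1$. For $s$ slightly above $1$ we have $s^t+1<2s^{t-1}$, so by Rouché's theorem the other $t-1$ roots have modulus at most $1$. Thus $g(m,i)\le\lambda^m+t$ for $m\ge0$. Since $\theta^r\lambda^{q-tr}=\mu_f(q,r)$, (8) follows.

### 4.3 The integer table

In case (I), $R$ is integer-valued, and we put $U=R$.

In case (II), let $\beta(m,j)$ be the number of binary words of length $m$ with fewer than $j$ ones. It is $0$ if $j\le0$. Put
$$j=m-i,\qquad B(q,h,r)=\beta(m,j),\qquad \nu=\tfrac45,\qquad \omega_j=\min\{1,\nu^{j-9}\},$$
and for $r\ge1$ define
$$U=R+\omega_j(B-R).$$
For $m\ge0$ we have $B=\sum_{l>i}\binom ml$. So (5) gives $R\le B/2$ for $r\ge1$, and hence $R\le U\le B$.

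Appending to a word any block of nine bits other than the all-ones block shows that
$$511\,\beta(m,j)\le\beta(m+9,j+8). \tag{9}$$
In particular $B_+\le B_1/511$. Also $B=B_1+B_2$ and $B_1\le B_2$.

In both cases define
$$F(q,h,r)=\begin{cases}1+\lfloor U(q,h,r)\rfloor&\text{if }1\le r\le h,\\0&\text{if }r>h.\end{cases}$$
We verify the hypotheses of Lemma 6.

**Conditions (a) and (b) for $r\ge h$.** Only (a) at $r=h$ needs checking. Here $m=q-th\le t-1$. In both cases $U=0$ for $m\le0$, and $U=2^m-1$ for $0\le m\le t-1$. At a non-boundary node, (a) reads $1+0\ge1$. At a boundary node it reads $2^{m-1}+2^{m-1}\ge2^m$.

**Conditions (a) and (b) for $1\le r<h$, case (I).** These follow from (6). At a boundary node, note that $m-1\ge ti>\deg P^i$, so $R_1=R_2$.

**Conditions (a) and (b) for $1\le r<h$, case (II).** The entries $U,U_+,U_1,U_2$ have indices $j,\ j-9,\ j-1,\ j$ respectively.

Suppose $j\le9$. Then each of these entries equals the corresponding entry of $B$, and $B_+=0$. The node is not a boundary node, since that would force $j>9i\ge9$. Both conditions follow from $B=B_1+B_2$.

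Now suppose $j\ge10$, and put $G=\omega_{j-1}B_1=\nu^{j-10}B_1$. Since $m-1\ge j$, we have $B_1\ge2^j-j-1\ge2^{j-1}$, so $G\ge512$. By (9),
$$\omega_{j-9}B_+\le\frac{\nu^{-8}}{511}\,G\le0.02\,G.$$
Thus $U_+-R_+\le0.02G$, whereas $U_1-R_1\ge0.5G$ and $U_2-R_2\ge0.4G$. With (6), this proves (b).

Next, (6) and $B=B_1+B_2$ give
$$\begin{aligned}U_1+U_2-U-U_+&=(\omega_{j-1}-\omega_j)(B_1-R_1)-\omega_jR_+-\omega_{j-9}(B_+-R_+)\\&\ge0.1\,G-\omega_{j-9}B_+\ \ge\ 0.08\,G.\end{aligned} \tag{10}$$
If real numbers satisfy $y_1+y_2\ge y_3+y_4+1$, then $\lfloor y_1\rfloor+\lfloor y_2\rfloor\ge\lfloor y_3\rfloor+\lfloor y_4\rfloor$. So (10) proves (a) at non-boundary nodes.

At a boundary node, put $N=m-1\ge10i$. Then $B_1\ge2^{N-1}$ and $j\le N$, so
$$0.08\,G\ge40\cdot1.6^{N-10}.$$
By (5), (6) and $\omega_{j-1}\ge\omega_j$,
$$U_2-U_1\le(1-\omega_j)(R_2-R_1)+\omega_j(B_2-B_1)\le\binom Ni.$$
Moreover,
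$$\binom Ni\le9^i(10/9)^N\le1.4^N\le29\cdot1.6^{N-10}.$$
Hence (10) gives $2U_1\ge U+U_++1$, which proves (a).

**Condition (c).** This is trivial if $h=0$. Otherwise write $v^*=(p,h^*)$, where $p=q-1$. By (7), it suffices to prove
$$U(v,1)+\sum_{r=1}^{h^*}\binom pr(U-R)(v^*,r)\le R(v^*,0). \tag{11}$$
By (6), $R(v,1)\le\theta R(v^*,0)$. This settles case (I).

In case (II), put $k=p-h^*$ and $B_0=B(v^*,0)=\beta(p,k)$. We have $B(v,1)\le B_0/511$. If $k\le0$, all terms of (11) vanish, so assume $k\ge1$.

Applying (9) $r$ times gives $B(v^*,r)\le511^{-r}\beta(p-r,k-r)$. Inserting $r$ marked ones into a word shows that $\binom pr\beta(p-r,k-r)\le\binom krB_0$. Therefore, with $\xi=\nu^{-9}/511$,
$$\binom pr(U-R)(v^*,r)\le\nu^{k-9r-9}\binom kr511^{-r}B_0=\nu^{k-9}\binom kr\xi^rB_0.$$
The entry $(v,1)$ has index $q-h-9\ge k-9$, so $(U-R)(v,1)\le\nu^{k-9}\xi B_0$. Finally, (5) gives $B_0\le2^{k/9}R(v^*,0)$.

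Summing, and using $(1+\xi)^k-1+\xi\le(k+1)\xi(1+\xi)^k$, we find that the left side of (11) is at most
$$\left[\frac12+\nu^{-9}\xi\,(k+1)\bigl(\nu(1+\xi)2^{1/9}\bigr)^k\right]R(v^*,0).$$
Now $\nu^{-9}\xi<0.11$ and $\nu(1+\xi)2^{1/9}<0.88$. Also $(k+1)0.88^k<4$ for all $k$, the maximum being at $k=7$. So the bracket is less than $1$, and (c) holds.

### 4.4 Proof of Proposition 5

Let $v=(th,h)$. Put $X_r=1+\lceil R(v,r)\rceil$ for $0\le r\le h$, and $X_r=0$ for $r>h$. This sequence is nonincreasing by (6), so it is a profile. Its volume is at least $2^{th}$ by (7), and it satisfies the required upper bound by (8).

It remains to check that $X_r\le F(v,r)$ for $1\le r\le h$. In case (I) equality holds. In case (II) with $j\le9$, $U=B$ is an integer that is at least $R$. In case (II) with $j\ge10$,
$$U-R\ge\nu^{j-9}B/2\ge\nu^{j-9}2^{j-2}\ge1.$$
So Lemma 6 applies and $X$ is winning. ∎

## 5. Proof of Theorem 2

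Let $n$ be large. In the uniform range $e\le2^{-11}n$, take $t=10$. In either range, let $Q=th$ be the least multiple of $t$ exceeding $100\ln n$.

If $e=\lfloor f_tn\rfloor$, put $f=f_t$. In the uniform range, put $f=\max\{e-2Q,0\}/n$. Proposition 5 applies in both cases, and both $f$ and $e/n$ are at most $1/5$.

By (4), $W\ge e-Q$ with probability at least $1-4^{-Q}$. On this event, the fraction in (3) with $q=Q$ is at least
$$\left(\frac{\max\{e-2Q,0\}}n\right)^r\left(\frac{n-e-Q}n\right)^{Q-r}.$$
Hence, for some $\varepsilon=O(Q^2/n)$,
$$S\cdot\Pr[\mathrm{Bin}(n-Q)\le e-r]\ge(1-\varepsilon)\mu_f(Q,r)\qquad(0\le r\le Q). \tag{12}$$

An *$\eta$-split* of a group of chips is the choice $a_r=\lfloor\eta(X_r-X_{r+1})\rfloor$ in (1). It gives
$$Y_r\ge\eta X_r+(1-\eta)X_{r+1}-1,\qquad Z_r\ge(1-\eta)X_r+\eta X_{r+1}. \tag{13}$$
Since these bounds are weighted averages, the accumulated rounding error grows by at most $1$ per round.

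Paul uses a *main group* of $\lceil S/(1-\varepsilon)\rceil$ chips, together with $n+t+2$ *teams* of $\lceil S/n^3\rceil$ chips each. As $S$ is exponentially large in $n$, the total is $(1+O(\log^2n/n))S$.

**The first $n-Q$ rounds.** Paul applies $\frac12$-splits to each group separately. By (13), a group of $N$ chips reaches height $Q$ with
$$X_r\ge N\Pr[\mathrm{Bin}(n-Q)\le e-r]-(n-Q).$$
By (12), for $0\le r\le Q$ the main group has $X_r\ge\mu_f(Q,r)-n$, and each team has
$$X_r\ge\frac{\mu_f(Q,r)}{2n^3}-(n-Q). \tag{14}$$

**The last $Q$ rounds.** Paul adds to the main group one imaginary chip of level $h$ for each team. The resulting profile dominates the profile of Proposition 5, and he follows a winning strategy for it. If a real chip of the main group survives, he has won. We show that he can also make a team produce a survivor whenever its imaginary chip survives.

Choose $\eta\in[0,1]$ with $\eta(1-f)+(1-\eta)f=2/3$. In each round, Paul applies an $\eta$-split to each team, and puts the first part in the same class as that team's imaginary chip. For $0\le r<q$,
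$$\begin{aligned}\eta\mu_f(q,r)+(1-\eta)\mu_f(q,r+1)&=\tfrac43\,\mu_f(q-1,r),\\(1-\eta)\mu_f(q,r)+\eta\mu_f(q,r+1)&=\tfrac23\,\mu_f(q-1,r).\end{aligned}$$
By (13), the coefficient of $\mu_f$ in (14) is multiplied by $4/3$ when the imaginary chip is spared, and by $2/3$ when it is charged.

A surviving imaginary chip is charged at most $h\le Q/3$ times. Its team therefore ends with
$$X_0\ge\frac{(32/27)^{Q/3}}{2n^3}-n\ge\frac{n^2}2-n>0.$$
So a real chip always survives. Together with $K\ge S$, this proves Theorem 2. ∎

## 6. Proof of Theorem 3

For $f_3<f<1/2$,
$$8f(1-f)^2-1=(2f-1)(4f^2-6f+1)>0.$$
Fix $r$ with $\mu_f(3r,r)=(8f(1-f)^2)^r\ge3$, and put $q=3r$.

We use Berlekamp's three-chip argument [B]: *if $X_r\ge3$ at height $q$, then Carole can make two chips survive.* Give each of three such chips $r+1$ lives, one of which is lost at each charge. While all three are alive, Carole spares a majority of them. When exactly two are alive, she spares both if she can, and otherwise charges one with the most lives. At most one life is lost per round, so at least four lives remain before each of the $3r$ rounds. Thus she never kills one of the last two chips.

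Fix a winning strategy with $K$ chips, and put $D=K/S\ge1$. Let Carole answer uniformly at random. Let $X$ be the profile at height $q$, and let $V=V_q(X)$. Then $V\ge2^q$ always, and $\mathbb EV=2^qD$ by (2).

If $X_r\ge3$, then every continuation has a survivor and some continuation has two, so $V\ge2^q+1$. In that case $X_r\le V\le(2^q+1)(V-2^q)$. So in all cases
$$X_r\le2+(2^q+1)(V-2^q).$$
On the other hand, by (3) and (4),
$$\mathbb EX_r=K\Pr[\mathrm{Bin}(n-q)\le e-r]=D\bigl(\mu_f(q,r)+o(1)\bigr)\ge3-o(1).$$
Taking expectations in the previous inequality gives
$$\liminf_{n\to\infty}D\ge1+\frac1{2^q(2^q+1)}>1.\qquad∎$$
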